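\documentclass[11pt,reqno]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Growth Density and Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group with a finite generating set has growth density if the exponential growth rates of its finitely generated subgroups are dense between zero and the growth rate of the group. We prove that growth density depends on the generating set, even for residually finite hyperbolic groups. We also prove that it is not inherited by free products, even the free product of a hyperbolic group with $\ZZ$, but that it is inherited when both factors are residually finite. This answers questions of Coulon, Louvaris, Wise and Yehuda.
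\end{abstract}

\maketitle

\section{Introduction}

A theorem of Corlette \cite{Cor} says that the infinite index subgroups of a lattice in $\Sp(n,1)$, $n\geq 2$, have critical exponents bounded away from that of the lattice. The same phenomenon occurs for word metrics. Given a group $G$ with a finite generating set $S$, the \emph{growth rate} of a subgroup $H$ is
\[
\omega_S(H)=\limsup_{n\to\infty}\frac1n\log\abs{\{h\in H:\abs{h}_S\leq n\}}.
\]
Coulon--Dal'Bo--Sambusetti \cite{CDS} proved that if $G$ is an infinite hyperbolic group with property (T), then the growth rates of its infinite index subgroups are bounded away from $\omega_S(G)$. Dahmani--Futer--Wise \cite{DFW} showed that free groups have no such bound, and Li--Wise \cite{LW} extended this to fundamental groups of compact special cube complexes.

More recent work concerns the whole set of growth rates. Following Coulon--Louvaris--Wise--Yehuda \cite{CLWY}, we say that $(G,S)$ has \emph{growth density} if the growth rates of the finitely generated subgroups of $G$ are dense in $[0,\omega_S(G)]$. Louvaris--Wise--Yehuda \cite{LWY} established growth density for a free group with a free basis. In \cite{CLWY} it is proved for every generating set of a free group or a hyperbolic surface group, and the growth rates in any hyperbolic group are shown to be dense in $[0,\omega_S(G)/2]$. That paper asks the following questions.
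\begin{enumerate}
\item Is growth density independent of the generating set? Is it independent of the proper cocompact action used to measure growth? \cite[Problem 1.5]{CLWY}
\item If $A$ and $B$ have growth density, does $A*B$? Which properties of $A$ and $B$ would ensure this? \cite[Problem 1.1]{CLWY}
\end{enumerate}

By a \emph{gap} we mean a nonempty open subinterval of $[0,\omega_S(G)]$ that contains the growth rate of no subgroup, finitely generated or not. The closest earlier result on (1) is due to Skenderi--Yehuda \cite{SY}, and concerns gaps whose upper endpoint is $\omega_S(G)$. They show that the existence of such a gap can depend on $S$ for products of higher rank lattices, but that it is independent of $S$ for hyperbolic groups. Our first theorem shows that this independence does not extend to growth density, so both parts of (1) have a negative answer. We write $F$ for the free group of rank two.

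\begin{theorem}\label{thm:generators}
Let $C$ be an infinite hyperbolic group with property \textup{(T)}. Then the hyperbolic group $C*F$ has growth density for one finite generating set, and has a gap for another.
\end{theorem}

If $C$ is a torsion-free cocompact lattice in $\Sp(2,1)$, this example is torsion-free and residually finite.

In view of Theorem \ref{thm:generators}, question (2) requires a choice of generators. We give $A*B$ the union of the generating sets of the factors. The answer is again negative, and it remains so whichever nontrivial group is taken as the second factor.

\begin{theorem}\label{thm:main}
Let $B$ be a nontrivial group with a finite generating set $S_B$. There is a hyperbolic group $A$ with a finite generating set $S_A$ such that $(A,S_A)$ has growth density and $(A*B,S_A\cup S_B)$ has a gap.
\end{theorem}

The groups $\ZZ/2$, $\ZZ$ and $F$ have growth density, so each of them gives a counterexample. To make $A$ hyperbolic we use the existence of a hyperbolic group that is not residually finite, proved in the recent preprints \cite{OAI,LM}. Nothing else in this paper depends on those preprints. Without them, the same proof gives Theorem \ref{thm:main} with $A$ finitely presented.

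The failure of residual finiteness is necessary, as the next theorem shows. It answers the second part of (2), and applies to all generating sets.

\begin{theorem}\label{thm:rf}
Let $A$ and $B$ be nontrivial, finitely generated, residually finite groups, and let $S$ be any finite generating set of $G=A*B$. Then the growth rates of finitely generated subgroups of $G$ are dense in
\[
\bigl[\max\{\omega_S(A),\omega_S(B)\},\ \omega_S(G)\bigr].
\]
In particular, if $(A,S_A)$ and $(B,S_B)$ have growth density, then so does $(G,S_A\cup S_B)$.
\end{theorem}

Our proofs make essential use of normal forms in free products, and so they leave the following case open.

\begin{question}
Can growth density depend on the generating set of a one-ended hyperbolic group?
\end{question}

\subsection*{Outline of Paper}
Section \ref{sec:prelim} expresses the Poincar\'e series of a subgroup of a free product through two operators and records the norm estimates that we need. Section \ref{sec:rf} proves Theorem \ref{thm:rf} by lengthening the edges of a finite graph of groups one at a time. In Section \ref{sec:free} we show that the free product of any finitely generated group with $F$ has growth density for a suitable generating set, and we deduce Theorem \ref{thm:generators}. Section \ref{sec:bounds} constructs groups with a large finite central subgroup and a uniform norm bound on all of their nontrivial orbits. These two ingredients are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}.

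\section{Preliminaries}\label{sec:prelim}

Throughout, generating sets are finite and symmetric and do not contain the identity. We omit the subscript $S$ when it is clear from the context.

\subsection{Growth}

We write $\Ball_S(n)=\{g\in G:\abs g_S\leq n\}$. The growth rate of a subgroup is monotone under inclusion, and it is unchanged by conjugation and by passage to a finite index subgroup. For $s>0$, the \emph{Poincar\'e series} of $H\leq G$ is
\[
\calP_H(s)=\sum_{h\in H}e^{-s\abs h}.
\]
If it converges, then $\omega(H)\leq s$. If it diverges, then $\omega(H)\geq s$.

\subsection{Operators}

Groups act on countable sets on the right. An action of $G$ on $Y$ gives an orthogonal representation $\pi$ on the real Hilbert space $\ell^2(Y)$, defined by $(\pi(g)f)(y)=f(yg)$. For a finite set $E\subset G$ we put $\pi(E)=\sum_{g\in E}\pi(g)$.

We will use two standard facts about matrices with nonnegative entries. First, increasing the entries does not decrease the operator norm. Second, if such a matrix $M$ is symmetric and bounded, then $\norm M$ is the supremum of $\langle Mf,f\rangle$ over nonnegative unit vectors $f$. In finite dimensions the supremum is attained at an eigenvector.

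For a group $A$ with a generating set and an action on $Y$, define
\[
W_A(s)=\sum_{a\in A\setminus\{1\}}e^{-s\abs a},
\qquad
T_A(s)=\sum_{a\in A\setminus\{1\}}e^{-s\abs a}\pi(a).
\]
The second sum is a symmetric matrix with entries in $[0,\infty]$. It satisfies $\norm{T_A(s)}\leq W_A(s)$, although it may be bounded when $W_A(s)$ is infinite. Note that $W_A(s)\to0$ as $s\to\infty$.

\subsection{Free products}

Each element of $A*B$ has a unique \emph{normal form} $g_1\cdots g_n$, in which the \emph{syllables} $g_i$ lie alternately in $A\setminus\{1\}$ and $B\setminus\{1\}$. A product of elements is \emph{reduced} if the concatenation of their normal forms is a normal form.

A generating set $S_A\cup S_B$, where $S_A$ generates $A$ and $S_B$ generates $B$, is called \emph{split}. For a split generating set, the length of an element is the sum of the lengths of its syllables in their respective factors.

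\begin{lemma}\label{lem:criterion}
Give $G=A*B$ a split generating set, let $H\leq G$, and let $Y=H\backslash G$. Suppose that $s>0$, that $T_A(s)$ and $T_B(s)$ are bounded on $\ell^2(Y)$, and that $T_A(s)T_B(s)$ has spectral radius less than $1$. Then $\omega(H)\leq s$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of the point $H\in Y$. Then $\langle\pi(g)f,f\rangle$ equals $1$ for $g\in H$ and $0$ otherwise. A normal form consists of an optional $B$-syllable, then some number of pairs made of an $A$-syllable and a $B$-syllable, and then an optional $A$-syllable. Hence
\[
\calP_H(s)=\sum_{n\geq0}\bigl\langle(I+T_B(s))\,(T_A(s)T_B(s))^n\,(I+T_A(s))f,\ f\bigr\rangle<\infty.\qedhere
\]
\end{proof}

For a general generating set, length is additive up to a bounded error.

\begin{lemma}\label{lem:cancel}
For every generating set $S$ of $A*B$ there is a constant $\kappa\geq0$ such that $\abs{uv}\geq\abs u+\abs v-\kappa$ whenever $uv$ is reduced. Consequently, if $uv$ and $uwv$ are both reduced, their lengths differ by at most $\abs w+2\kappa$.
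\end{lemma}

\begin{proof}
Let $E$ be the set of elements whose first syllable lies in $A$. If $g\in E$, $x\in S$ and $gx\notin E$, then every syllable of $g$ cancels in $gx$, so $g^{-1}$ is an initial segment of the normal form of $x$. There are only finitely many such $g$. Let $\kappa/2$ bound their lengths.

We may assume that $u$ and $v$ are nontrivial. Exactly one of $u^{-1}$ and $v$ then lies in $E$, so a geodesic between them in the Cayley graph contains one of these elements $g$. Therefore
\[
\abs{uv}=\abs{ug}+\abs{g^{-1}v}\geq\abs u+\abs v-\kappa.
\]
The second assertion follows from the first and the triangle inequality.
\end{proof}

\subsection{Computations with balls}

For an integer $R\geq1$, let $S^{(R)}=\Ball_S(R)\setminus\{1\}$. The length of $g$ with respect to $S^{(R)}$ is $\lceil\abs g_S/R\rceil$. Thus replacing $S$ by $S^{(R)}$ multiplies all growth rates by $R$.

\begin{lemma}\label{lem:balls}
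Let $S$ generate $A$. Suppose that an action of $A$ satisfies
\begin{equation}\label{eq:ball}
\norm{\pi(\Ball_S(n))}\leq De^{\alpha n}\quad\text{for all }n\geq0.
\end{equation}
If $\sigma>\alpha$ and $T_A$ is computed using $S^{(R)}$, then $\norm{T_A(R\sigma)}\leq D/(e^{R(\sigma-\alpha)}-1)$.
\end{lemma}

\begin{proof}
The matrix $T_A(R\sigma)$ is entrywise at most $\sum_{n\geq1}e^{-R\sigma n}\pi(\Ball_S(Rn))$. Apply \eqref{eq:ball} to each term and sum the geometric series.
\end{proof}

We need \eqref{eq:ball} in two situations, both of which come from the literature.

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item Let $S$ consist of a basis of $F$ and its inverses. The regular action of $F$ satisfies \eqref{eq:ball} with $\alpha=\log2$ and some $D$.
\item Let $C$ be an infinite hyperbolic group with property \textup{(T)} and generating set $S$. There are constants $D$ and $0<\alpha<\omega_S(C)$ such that \eqref{eq:ball} holds for every action of $C$ without finite orbits.
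\end{enumerate}
\end{lemma}

\begin{proof}
Haagerup's inequality \cite{Haa} bounds the norm of the sum over the sphere of radius $n\geq1$ in $F$ by $(n+1)(4\cdot3^{n-1})^{1/2}$. Since $\sqrt3<2$, this gives (1).

For (2), it suffices to treat a single orbit $H\backslash C$. Write $\omega=\omega_S(C)$. By \cite{CDS}, there is $\eta>0$ with $\omega_S(H)\leq\omega-\eta$ for every $H$ of infinite index. Put $c=\frac12\min\{\omega,\eta\}$. By \cite[Lemma 4.2]{SY}, which is based on \cite[Appendix B]{CDS}, there are $a,D_1>0$, independent of $H$, such that the shells $E_\ell=\{g:\ell-a<\abs g\leq\ell\}$ satisfy
\[
\norm{\pi(E_\ell)}\leq D_1(\ell/a+1)e^{-c\ell}\abs{E_\ell}\quad\text{for }\ell\geq a.
\]
We also have $\abs{E_\ell}\leq D_2e^{(\omega+c/4)\ell}$ for some $D_2$. Covering a ball by the identity and the shells $E_a,E_{2a},\dots$ gives \eqref{eq:ball} with $\alpha=\omega-c/2$.
\end{proof}

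\section{Residually Finite Factors}\label{sec:rf}

This section contains the proof of Theorem \ref{thm:rf}. For free groups, Coulon--Louvaris--Wise--Yehuda \cite[Section 3]{CLWY} start with a finite graph of large girth and subdivide its edges one at a time. We extend their method to graphs of groups. The vertex groups are not affected by subdivision, which accounts for the lower endpoint of the interval in the theorem.

Fix $A$, $B$, $G$ and $S$ as in Theorem \ref{thm:rf}, and let $\kappa$ be given by Lemma \ref{lem:cancel}. Let $\abs\cdot_0$ be the word length for some split generating set, and choose $L$ with $\abs g_0\leq L\abs g$ for all $g$. Fix nontrivial elements $a_0\in A$ and $b_0\in B$, and set
\[
w=b_0a_0,\qquad\beta=\abs w+2\kappa.
\]
The group $G$ is residually finite \cite{Gru}. So, given $R>0$, there is a finite index normal subgroup $G_0$ whose nontrivial elements satisfy $\abs g_0>R$. Let $Y=G/G_0$. This is the edge set of the graph of groups that $G_0$ inherits from the free product.

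Consider a function $k\colon Y\to\ZZ_{\geq0}$. For $g\in G_0$ with normal form $g_1\cdots g_n$, let $y_i\in Y$ be the image of $g_1\cdots g_i$, with $y_0=1$. Define
\begin{equation}\label{eq:phi}
\phi_k(g)=h_1\cdots h_n,\qquad
h_i=\begin{cases}
g_i&\text{if }g_i\in A,\\
w^{k(y_{i-1})}g_iw^{-k(y_i)}&\text{if }g_i\in B.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:phi}
The map $\phi_k\colon G_0\to G$ is an injective homomorphism, and $\abs g_0\leq L\abs{\phi_k(g)}$.
\end{lemma}

\begin{proof}
The formulas
\[
(x,y)a=(xa,ya),\qquad(x,y)b=\bigl(xw^{k(y)}bw^{-k(yb)},\,yb\bigr)
\]
define actions of $A$ and of $B$ on $G\times Y$, and hence an action of $G$. This action commutes with left multiplication in the first coordinate. Since $(1,1)g=(\phi_k(g),1)$ for $g\in G_0$, the map $\phi_k$ is a homomorphism.

For $p,q\geq0$ and $b\in B\setminus\{1\}$, the product $w^pbw^{-q}$ is reduced, and it begins and ends with a $B$-syllable. So \eqref{eq:phi} is reduced and contains all the syllables of $g$. Hence $\abs g_0\leq\abs{\phi_k(g)}_0\leq L\abs{\phi_k(g)}$, which also gives injectivity.
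\end{proof}

The subgroup $\phi_k(G_0)$ is finitely generated. Denote its growth rate by $\omega(k)$. When $k=0$, the map $\phi_k$ is the inclusion, so $\omega(0)=\omega(G)$.

\begin{lemma}\label{lem:step}
If $k'$ is obtained from $k$ by adding $1$ to its value at a single point, then
\[
\abs{\omega(k)-\omega(k')}\leq\beta L\,\omega(G)/R.
\]
\end{lemma}

\begin{proof}
Call the point $y$. Given $g\in G_0$, let $\nu$ be the number of indices $0\leq i\leq n$ with $y_i=y$. The subword of $g$ between two consecutive such indices is a nontrivial element of $G_0$. With Lemma \ref{lem:phi}, this gives
\[
\nu\leq1+\frac{\abs g_0}{R}\leq1+\frac LR\min\{\abs{\phi_k(g)},\abs{\phi_{k'}(g)}\}.
\]
Each index is adjacent to at most one $B$-syllable. So $\phi_{k'}(g)$ is obtained from $\phi_k(g)$ by at most $\nu$ insertions of $w^{\pm1}$, and the word is in normal form after each insertion. By Lemma \ref{lem:cancel}, the two lengths differ by at most $\beta\nu$. Therefore each of them is at most $1+\beta L/R$ times the other, plus $\beta$.

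Since both maps are injective, each of $\omega(k)$ and $\omega(k')$ is at most $1+\beta L/R$ times the other. The lemma follows because both are at most $\omega(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rf}]
Let $\max\{\omega(A),\omega(B)\}<s<s'<\omega(G)$. Choose $R$ so that $\beta L\,\omega(G)/R<s'-s$.

Suppose that $k$ is constant, with value $p$. If $g\in G_0$ has $n\geq1$ syllables, then $\phi_k(g)$ is a reduced product of these syllables and of between $n-1$ and $n+1$ factors $w^{\pm p}$. Lemma \ref{lem:cancel} gives
\[
\abs{\phi_k(g)}\geq\sum_{i=1}^n\abs{g_i}+(n-1)\abs{w^p}-2n\kappa.
\]
The sum $W=\calP_A(s)+\calP_B(s)$ is finite, and
\[
\calP_{\phi_k(G_0)}(s)\leq1+\sum_{n\geq1}\bigl(We^{2s\kappa}\bigr)^ne^{-(n-1)s\abs{w^p}}.
\]
For large $p$ this converges, so $\omega(k)\leq s$.

We can pass from the zero function to this $k$ in finitely many steps of the kind in Lemma \ref{lem:step}. The growth rate starts above $s'$, ends at or below $s$, and changes by less than $s'-s$ at each step. So it takes a value in $[s,s']$. This proves the first assertion. The second follows because a split word metric restricts to the given word metrics on $A$ and $B$.
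\end{proof}

Theorem \ref{thm:rf} also shows that growth density does not pass from a free product to its factors.

\begin{corollary}
There is a hyperbolic group $A$ with a generating set that has a gap, such that $A*A$ has growth density for the corresponding split generating set.
\end{corollary}

\begin{proof}
Let $C$ be a cocompact lattice in $\Sp(2,1)$ with generating set $S_C$, and let $K$ be a finite group. Give $A=C\times K$ the generating set $S_C\cup(K\setminus\{1\})$. Then $\omega(A)=\omega(C)$, and $A$ has a gap by \cite{CDS}. If $K$ is large, then $\omega(A*A)\geq\log(\abs K-1)\geq2\omega(A)$. So Theorem \ref{thm:rf} gives density in the upper half of $[0,\omega(A*A)]$, and \cite[Theorem B]{CLWY} gives density in the lower half.
\end{proof}

\section{A Free Factor of Large Growth}\label{sec:free}

We now allow one of the factors to be arbitrary. Lengthening an edge may then cause a jump in the growth rate, because a short word can return to that edge many times. We will delete conjugates of the arbitrary factor instead. The aim is the following statement.

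\begin{proposition}\label{prop:free}
For every nontrivial group $C$ with a generating set $S_C$, there is a generating set $\Sigma$ of $F$ such that $(C*F,S_C\cup\Sigma)$ has growth density.
\end{proposition}

Let $\Sigma=S^{(R)}$, where $S$ consists of a basis of $F$ and its inverses. Put $s_0=\omega_\Sigma(F)=R\log3$, and let $\lambda(s)$ be the norm of $T_F(s)$ for the regular action of $F$. By Lemmas \ref{lem:balls} and \ref{lem:examples}(1), we have $\lambda(s_0)\to0$ as $R\to\infty$. The same is true of $W_C(s_0)$. We fix $R$ so large that $s_0>\omega(C)$ and
\begin{equation}\label{eq:weak}
\lambda(s)W_C(s)<1\quad\text{for all }s\geq s_0.
\end{equation}

Set $G=C*F$. The kernel of the retraction $G\to F$ is the free product of the conjugates $aCa^{-1}$, $a\in F$. Let $F_0$ be a finite index normal subgroup of $F$, and write $a\mapsto\bar a$ for the quotient map to $Y=F/F_0$. For $U\subseteq Y$, define
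\[
H_U=\bigl\langle aCa^{-1}:\bar a\in U\bigr\rangle\rtimes F_0.
\]
This subgroup is generated by $F_0$ and one conjugate of $C$ for each point of $U$, so it is finitely generated. The subgroup $H_Y$ has finite index in $G$.

For $s>s_0$, let $M_U(s)$ be the $U\times U$ block of the matrix $W_C(s)T_F(s)$ on $\ell^2(Y)$. Put $\rho_U(s)=\norm{M_U(s)}$, with $\rho_\emptyset(s)=0$.

\begin{lemma}\label{lem:series}
For $s>s_0$, the series $\calP_{H_U}(s)$ converges if and only if $\rho_U(s)<1$.
\end{lemma}

\begin{proof}
Every element of $G\setminus F$ is uniquely of the form $g=a_0c_1a_1\cdots c_na_n$, where $n\geq1$, $c_i\in C\setminus\{1\}$, $a_i\in F$, and $a_i\neq1$ for $0<i<n$. With $p_i=a_0\cdots a_{i-1}$, we have
\[
g=(p_1c_1p_1^{-1})\cdots(p_nc_np_n^{-1})\,p_{n+1},
\]
and $p_i\neq p_{i+1}$ for $1\leq i<n$. Hence $g\in H_U$ exactly when $\bar p_1,\dots,\bar p_n\in U$ and $\bar p_{n+1}=1$.

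For $x\in U$, let $\xi(x)=\sum_{\bar a=x}e^{-s\abs a}$, a finite positive number. Summing over the elements just described, and using $\abs a=\abs{a^{-1}}$ for the last syllable, we obtain
\[
\calP_{H_U}(s)=\calP_{F_0}(s)+W_C(s)\sum_{n\geq1}\langle M_U(s)^{n-1}\xi,\xi\rangle.
\]
This converges if $\rho_U(s)<1$. If $\rho_U(s)\geq1$, it diverges, because $\xi$ dominates a nonzero nonnegative eigenvector with eigenvalue $\rho_U(s)$.
\end{proof}

The next lemma bounds the loss from deleting a point by its weight in the Perron--Frobenius vector. The computation is standard for adjacency matrices; see Nikiforov \cite{Nik}. For metric graphs, Aougab--Clay--Hamed \cite{ACH} bound the entropy lost with an edge in terms of its equilibrium measure.

\begin{lemma}\label{lem:delete}
If $U$ is nonempty, there is $x\in U$ with $\rho_{U\setminus\{x\}}(s)\geq(1-2/\abs U)\rho_U(s)$.
\end{lemma}

\begin{proof}
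Write $M=M_U(s)$ and $\rho=\rho_U(s)$. Let $v$ be a unit vector with $Mv=\rho v$, and choose $x$ with $v(x)^2\leq1/\abs U$. Let $v'$ be obtained from $v$ by setting its $x$-coordinate to zero. Then $\norm{v'}\leq1$, so
\[
\rho_{U\setminus\{x\}}(s)\geq\langle Mv',v'\rangle=\rho-2\rho\,v(x)^2+M(x,x)v(x)^2\geq(1-2/\abs U)\rho.\qedhere
\]
\end{proof}

This bound is useful when $U$ is large. Condition \eqref{eq:weak} takes care of the small sets.

\begin{lemma}\label{lem:small}
Given $s>s_0$ and $k\geq1$, we can choose $F_0$ so that $\rho_U(s)<1$ whenever $\abs U\leq k$.
\end{lemma}

\begin{proof}
Since $s>\omega(F)$, we can use \eqref{eq:weak} to choose $\ell$ such that the tail $\epsilon=\sum_{a\in F,\,\abs a>\ell}e^{-s\abs a}$ satisfies $(\lambda(s)+\epsilon)W_C(s)<1$. As $F$ is residually finite, we can choose $F_0$ with no nontrivial element of length at most $k\ell$. Let $T'$ be the part of $T_F(s)$ given by the elements of length at most $\ell$.

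Suppose that $\abs U\leq k$. Join $x,y\in U$ by an edge if $x\bar a=y$ for some $a$ with $\abs a\leq\ell$. The $U\times U$ block of $T'$ is the direct sum of its blocks on the components of this graph. Lift one component to $F$ along a spanning tree, writing $\tilde x$ for the lift of $x$. The lifted set has diameter at most $(k-1)\ell$.

If $x\bar a=y$ within this component and $\abs a\leq\ell$, then $\tilde y^{-1}\tilde xa$ lies in $F_0$ and has length at most $k\ell$, so it is trivial. Thus the block of $T'$ on the component equals the block of the same sum on $\ell^2(F)$ indexed by the lifted set. In particular, it has norm at most $\lambda(s)$. Hence $\rho_U(s)\leq(\lambda(s)+\epsilon)W_C(s)<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
The finitely generated subgroups of $F$ have growth rates dense in $[0,s_0]$. This is \cite[Theorem A]{CLWY}, and it is also Theorem \ref{thm:rf} for $\ZZ*\ZZ$. So let $s_0<s<s'<\omega(G)$. Choose $k$ with $1-2/k\geq e^{-(s'-s)}$, and take $F_0$ from Lemma \ref{lem:small}.

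Since $\omega(H_Y)=\omega(G)>s$, Lemma \ref{lem:series} gives $\rho_Y(s)\geq1$. Let $U\subseteq Y$ be minimal with $\rho_U(s)\geq1$. Then $\abs U>k$, and Lemma \ref{lem:delete} together with minimality gives $(1-2/k)\rho_U(s)<1$. Each entry of $M_U(s')$ is at most $e^{-(s'-s)}$ times the corresponding entry of $M_U(s)$. Therefore $\rho_U(s')<1$, and Lemma \ref{lem:series} shows that $s\leq\omega(H_U)\leq s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Proposition \ref{prop:free} provides the first generating set. For the second, fix generating sets $S$ of $C$ and $S_F$ of $F$. Take $\alpha$ from Lemma \ref{lem:examples}(2), and choose $\sigma$ with $\alpha<\sigma<\omega_S(C)$. Give $G=C*F$ the generating set $S^{(R)}\cup S_F$. By Lemma \ref{lem:balls}, we can take $R$ so large that $\norm{T_C(R\sigma)}<1$ for every action of $C$ without finite orbits, and also $W_F(R\sigma)<1$.

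Let $H\leq G$. If $C$ has no finite orbit on $H\backslash G$, then $\omega(H)\leq R\sigma$ by Lemma \ref{lem:criterion}. Otherwise, a conjugate of $H$ contains a finite index subgroup of $C$, and so $\omega(H)\geq R\,\omega_S(C)$. Thus $(R\sigma,R\,\omega_S(C))$ is a gap.
\end{proof}

\section{Norm Bounds on Nontrivial Orbits}\label{sec:bounds}

The gap in Theorem \ref{thm:main} will separate the subgroups that contain conjugates of a certain subgroup from all the others. This section supplies the building block. We begin by combining known results.

\begin{lemma}\label{lem:Lambda}
There is an infinite hyperbolic group $\Lambda$ with property \textup{(T)} and no proper subgroup of finite index.
\end{lemma}

\begin{proof}
Kapovich--Wise \cite{KW} proved that if every nontrivial hyperbolic group has a proper finite index subgroup, then all hyperbolic groups are residually finite. By \cite{OAI,LM}, there is therefore a nontrivial hyperbolic group with no such subgroup. It is necessarily non-elementary. Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient \cite{Ol,AMO}. Let $\Lambda$ be such a quotient of this group and of a cocompact lattice in $\Sp(2,1)$.
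\end{proof}

The hyperbolicity of $\Lambda$ is used only to show that the groups built from it are hyperbolic. For the finitely presented version of Theorem \ref{thm:main}, take instead one of the infinite, finitely presented, simple groups with property (T) of Caprace--R\'emy \cite{CR}.

Since $\Lambda$ is not abelian, it contains an element $x$ with $x^2\neq1$. Take four copies $\Lambda_1,\dots,\Lambda_4$ of $\Lambda$, with corresponding elements $x_1,\dots,x_4$. Put $t=x_1x_2$ and $t'=x_3x_4$, and define
\[
C=(\Lambda_1*\Lambda_2)*_{t=t'}(\Lambda_3*\Lambda_4).
\]

\begin{lemma}\label{lem:C}
The group $C$ is hyperbolic.
\end{lemma}

\begin{proof}
An amalgam of hyperbolic groups over an infinite cyclic subgroup that is malnormal in one factor is hyperbolic \cite{BF,KM}. So it suffices to show that $\langle t\rangle$ is malnormal in $\Lambda_1*\Lambda_2$.

An element that conjugates a nontrivial power of $t$ into $\langle t\rangle$ preserves the axis of $t$ in the Bass--Serre tree. The stabilizer of this axis acts freely on its edges and preserves the two types of vertices. As $t$ translates by two edges, every translation in the stabilizer is a power of $t$. If there were a reflection, then composing with a power of $t$ would give the reflection at the vertex $\Lambda_1$. That reflection would exchange the edges labelled $1$ and $x_1$, forcing $x_1^2=1$. So the stabilizer is $\langle t\rangle$.
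\end{proof}

The first step in the next proof is a quantitative form of an observation of Glasner--Monod \cite{GM}. The second step, which passes from a convolution power to one of its level sets, is due to Thom \cite{Thom}.

\begin{lemma}\label{lem:X}
For every $\theta>0$ there is a generating set $X$ of $C$ such that $\norm{\pi(X)}\leq\theta\abs X$ for every action of $C$ without fixed points.
\end{lemma}

\begin{proof}
Let $S_i\subset\Lambda_i$ be the copies of a generating set of $\Lambda$, and let $X_0$ be their union. Let $\mu$ be the average of the uniform probability measures on the four sets $S_i$. We write $\pi(\mu)=\sum_g\mu(g)\pi(g)$.

Suppose that $C$ acts on $Y$ without fixed points, and let $Y_i$ be the set of points not fixed by $\Lambda_i$. All $\Lambda_i$-orbits in $Y_i$ are infinite, so $\ell^2(Y_i)$ has no nonzero $\Lambda_i$-invariant vector. Property (T) gives $\delta\in(0,1)$, independent of $Y$, such that
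\[
\norm f^2-\frac{\langle\pi(S_i)f,f\rangle}{\abs{S_i}}
=\frac1{2\abs{S_i}}\sum_{g\in S_i}\norm{\pi(g)f-f}^2
\geq\delta\sum_{y\in Y_i}f(y)^2
\]
for all $f\in\ell^2(Y)$. The four sets $Y_i$ cover $Y$. Averaging over $i$ therefore gives $\norm{\pi(\mu)}\leq\theta_0$, where $\theta_0=1-\delta/4$.

For $j\geq1$, list the nonzero values of $\mu^{*j}$, with multiplicity, as $p_1\geq\dots\geq p_J$. Here $J\leq\abs{X_0}^j$. Since these values sum to $1$, there is an index $i$ with $ip_i\geq1/(1+\log J)$. The set $X_j=\{g:\mu^{*j}(g)\geq p_i\}$ is symmetric and has at least $i$ elements. Entrywise comparison with $\pi(\mu)^j$ gives
\[
\norm{\pi(X_j)}\leq\theta_0^j/p_i\leq\epsilon_j\abs{X_j},
\qquad\text{where }\epsilon_j=\theta_0^j(1+j\log\abs{X_0})\longrightarrow0.
\]
For the regular action the left side is at least $1$, so $\abs{X_j}\to\infty$. The set $X=(X_j\cup X_0)\setminus\{1\}$ generates $C$, and it satisfies $\norm{\pi(X)}\leq\epsilon_j\abs{X_j}+\abs{X_0}$ and $\abs X\geq\abs{X_j}-1$. So it has the required property when $j$ is large.
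\end{proof}

We now enlarge $C$ by a finite central subgroup. Given $m\geq1$, let $K=\langle c\rangle$ be cyclic of order $m$, and define
\[
N=\bigl((\Lambda_1*\Lambda_2)\times K\bigr)*_{\ZZ\times K}\bigl((\Lambda_3*\Lambda_4)\times K\bigr).
\]
Here the amalgamation identifies the two copies of $c$, and identifies $t$ with $ct'$. The subgroup $K$ is central in $N$, and $N/K=C$. Because $c=t(t')^{-1}$, the group $N$ is generated by the four subgroups $\Lambda_i$. It follows that $N$ has no proper subgroup of finite index.

\begin{lemma}\label{lem:N}
Let $\theta$ and $X$ be as in Lemma \ref{lem:X}, and let $\widetilde X$ be the preimage of $X$ in $N$. Then $\norm{\pi(\widetilde X)}\leq\theta\abs{\widetilde X}$ for every action of $N$ without fixed points.
\end{lemma}

\begin{proof}
It suffices to consider a single orbit $O$, which must be infinite. Since $\widetilde X=K\widetilde XK$, the operator $\pi(\widetilde X)$ preserves the space of $K$-invariant functions and vanishes on its orthogonal complement. As $K$ is central, its orbits in $O$ all have the same size. So, up to scaling the norm, this space is $\ell^2(O/K)$, and $\pi(\widetilde X)$ acts on it as $m$ times the operator of $X$. The action of $C$ on the infinite set $O/K$ is transitive, so Lemma \ref{lem:X} applies.
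\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $B$ and $S_B$, and put
\[
\theta=\frac1{32\abs{S_B}^2}.
\]
Take $C$ from Section \ref{sec:bounds} and $X$ from Lemma \ref{lem:X}, and let $d=\abs X$. By Proposition \ref{prop:free}, there is a generating set $\Sigma$ of $F$ such that $(C*F,X\cup\Sigma)$ has growth density. These choices are now fixed, and only the integer $m$ will vary.

With $K$, $N$ and $\widetilde X$ as above, define
\[
A=N*_K(K\times F),\qquad S_A=\widetilde X\cup\Sigma.
\]
The finite subgroup $K$ is central in $A$, and $A/K=C*F$. So $A$ is hyperbolic by Lemma \ref{lem:C}. Every element of $K$ is a product of two elements of $\widetilde X$. Hence $S_A$ generates $A$, and the image $\bar g\in C*F$ of any $g\in A$ satisfies
\begin{equation}\label{eq:lengths}
\abs{\bar g}\leq\abs g\leq\abs{\bar g}+2.
\end{equation}
The preimage of a finitely generated subgroup of $C*F$ is therefore a finitely generated subgroup with the same growth rate. Thus $(A,S_A)$ has growth density, for every $m$.

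Let $G=A*B$, with generating set $S_A\cup S_B$, and put
\[
s=\tfrac12\log(dm)-\log2,\qquad z=e^{-s}=\frac2{\sqrt{dm}}.
\]
We will show that $(s,s+\log2)$ is a gap when $m$ is large.

Let $H\leq G$ be any subgroup, let $Y=H\backslash G$, and set $P=\pi(\widetilde X)/(dm)$. We first approximate the operators of Lemma \ref{lem:criterion}. By \eqref{eq:lengths}, the ball of radius $n$ in $A$ has at most $mq^n$ elements, where $q=1+d+\abs\Sigma$. Since $z^2dm=4$, we obtain
\begin{align*}
\norm{z\,T_A(s)-4P}&\leq z^2\abs\Sigma+\frac4d\sum_{n\geq2}z^{n-1}q^n,\\
\norm{z^{-1}T_B(s)-\pi(S_B)}&\leq\sum_{n\geq2}z^{n-1}\abs{S_B}^n.
\end{align*}
The right sides are independent of $H$ and tend to zero as $m\to\infty$. Moreover, $\norm P\leq1$ and $\norm{\pi(S_B)}\leq\abs{S_B}$. So we can fix $m$, independently of $H$, such that $s>0$, both $T_A(s)$ and $T_B(s)$ are bounded, and
\begin{equation}\label{eq:approx}
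\norm{(T_A(s)T_B(s))^2}\leq16\,\norm{P\pi(S_B)P\pi(S_B)}+\tfrac14.
\end{equation}
Let $Z\subseteq Y$ be the fixed set of $N$. There are two cases.

\medskip
\noindent\emph{Case 1: there are $y\in Z$ and $b\in S_B$ with $yb\in Z$.}
The stabilizer of $y$ is a conjugate of $H$ that contains both $N$ and $bNb^{-1}$. So it contains all the elements
\[
u_1bu_2b^{-1}\cdots u_{2n-1}bu_{2n}b^{-1},\qquad u_i\in\widetilde X.
\]
These are $(dm)^{2n}$ distinct normal forms of length $4n$. Hence $\omega(H)\geq\frac12\log(dm)=s+\log2$. Taking $H=G$ shows in particular that $(s,s+\log2)$ lies in $[0,\omega(G)]$.

\medskip
\noindent\emph{Case 2: there is no such pair.}
The operator $P$ is the identity on $\ell^2(Z)$. By Lemma \ref{lem:N}, it has norm at most $\theta$ on the invariant subspace $\ell^2(Y\setminus Z)$. Let $D$ be multiplication by the function that equals $1$ on $Z$ and $\theta$ elsewhere. Then $P=QD=DQ$ for an operator $Q$ with $\norm Q\leq1$.

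For $b\in S_B$ and $y\in Y$, at least one of $y$ and $yb$ lies outside $Z$. Consequently
\[
\norm{P\pi(b)P}\leq\norm{D\pi(b)D}\leq\theta.
\]
Substituting into \eqref{eq:approx} gives
\[
\norm{(T_A(s)T_B(s))^2}\leq16\,\theta\abs{S_B}^2+\tfrac14=\tfrac34.
\]
By Lemma \ref{lem:criterion}, we conclude that $\omega(H)\leq s$.

\medskip
In both cases $\omega(H)\notin(s,s+\log2)$, so this interval is a gap.\qed

\end{document}
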